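\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dop}{\mathrm{D}}
\newcommand{\Sop}{\mathrm{S}}
\newcommand{\Xop}{\mathrm{X}}
\newcommand{\Yop}{\mathrm{Y}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal decoupling and alias-free sampling\\ of sparse stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniform samples of solutions of linear stochastic differential equations driven by white L\'evy noise. Unser, Tafti, Amini, and Kirshner showed that a finite-difference operator turns these samples into a stationary, finitely dependent sequence whose law is given by an exponential B-spline. We prove that, for every non-Gaussian noise, the minimal form of this conversion is optimal. No linear filter, finite or infinite, achieves a shorter range of dependence, and the optimal filter is unique up to gain and delay. We also determine exactly when the samples obey an ARMA equation with independent inputs. Our main result is the converse of the conversion. Among real models in which no two distinct poles differ by a multiple of $2\pi j$, the law of the samples determines the order, poles, zeros, and forcing law of any non-Gaussian model. The result needs no Nyquist condition, no moments, and neither stability nor minimum phase. For a causal stationary model of order $N$, the joint law of $N+1$ consecutive samples suffices. We find all exceptions for complex coefficients, and we show that finite sums of independent non-Gaussian processes with non-periodic responses decompose uniquely, even in arbitrary Gaussian noise.
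\end{abstract}

\section{Introduction}

The innovation framework of \cite{PartI,PartII} describes a continuous-time signal as the response of a differential system to white L\'evy noise. It includes the stationary CARMA (continuous-time autoregressive moving average) processes, the L\'evy processes, and their unstable higher-order relatives. Following its terminology, we call a model \emph{sparse} when its noise is not Gaussian.

The central result of \cite{PartII} is a passage from the continuous to the discrete domain (Theorem~1 there, with its probabilistic forms Proposition~1 and Property~4). For a system of order $N$, a suitable difference operator removes the boundary conditions and leaves a moving average of the noise whose kernel is a B-spline of length $N$. The samples of this \emph{generalized increment process} are independent at lags $N$ and above. Brockwell and Lindner obtained the same finite dependence from the state-space equations \cite{BL2009}.

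This leaves two questions. The first is whether the decoupling can be improved. Optimality is argued in \cite{PartII} from the minimal support of the B-spline. That argument cannot be the whole explanation, because a further filter makes Gaussian increments independent. For non-Gaussian noise, the whitened sequence is known to be dependent in general, and Schlemm and Stelzer proved that it is exponentially mixing under a continuity assumption \cite{SSBernoulli}. These facts concern one particular filter and require a finite variance.

The second question is whether the passage can be reversed. The difference operator depends on a pole $\alpha$ only through $e^\alpha$, which is the source of aliasing. The standard identifiability theorem, due to Schlemm and Stelzer \cite[Section~3.4]{SSQML}, covers multivariate models. It assumes finite variance, stability, identifiability from the continuous-time spectrum, and the Nyquist condition $|\operatorname{Im}\alpha|<\pi$; see also \cite{BL2019}. The Nyquist condition is retained for stable noise in \cite{FM}. For pure autoregressions, Kirshner, Unser, and Ward dispense with it after discarding a null set of models \cite{Ward,Kirshner}. Once zeros are allowed, infinitely many models can share the same sampled covariance (Section~\ref{sec:exalias}). The recent work \cite{BFS} avoids aliasing by sampling at random times.

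\begin{table}
\caption{Uniform sampling of real, stable, non-resonant models of order $N\ge2$}
\label{tab:compare}
\centering
\begin{tabular}{l|ll}
\hline\hline
 & Gaussian & Sparse (this paper)\\
\hline
Shortest range of dependence after linear filtering & $0$ & $N-1$\\
ARMA equation with independent inputs & always & never\\
Model determined by the law of the samples & not in general & always\\
Unique decomposition of a sum of models & no & yes\\
\hline
\end{tabular}
\end{table}

We answer both questions for scalar models with an arbitrary non-Gaussian L\'evy noise (cf. Table~\ref{tab:compare}). Our contributions are the following.
\begin{itemize}
\item The exact shortest range of dependence that linear filtering can achieve, and the uniqueness of the filter that achieves it. Both follow from lower bounds on the dependence that are uniform over all filters and all noises (Theorem~\ref{th:optimal}).
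\item A necessary and sufficient condition for the samples to satisfy an ARMA equation of any order with any finite number of independent inputs (Theorem~\ref{th:arma}). This extends and corrects the independence criterion of \cite[Property~5]{PartII}.
\item The converse of the B-spline conversion, which is our main result. The law of the samples determines the continuous-time model, however far its poles lie beyond the Nyquist frequency (Theorem~\ref{th:alias}). For real models, the only condition on the poles is that distinct ones have distinct exponentials.
\item The unique decomposition of a sum of sparse processes from the law of its samples (Theorem~\ref{th:mixed}).
\end{itemize}

The idea that non-Gaussianity helps identification is well established. It reveals the phase of a discrete-time filter \cite{LR} and underlies the bispectral test for aliasing \cite{HW}. It identifies subsampled discrete-time autoregressions \cite{Gong,Tank}, and it has recently been used to identify drift matrices from steady-state cumulants \cite{RH}. Comparing kernels through the laws that they generate is also the theme of Rosi\'nski's uniqueness theorem for stable processes \cite{Rosinski}. The closest of these results are \cite{Gong,Tank}, where finitely many shocks occur between two observations, so that independent component analysis applies. Here the shocks form a continuum. Our approach is to differentiate the L\'evy measure of the samples along the flows of the competing systems, which leaves only the two endpoints of a sampling interval.

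Section~II reviews the model and the facts about L\'evy measures that we need. Section~III treats optimal decoupling. Section~IV proves the converse and its extension to mixtures. Section~V gives examples, including some that show why the hypotheses are needed. A technical lemma is proved in the appendix.

\section{Review of the innovation model}

\subsection{Stochastic differential equations}

Let $W$ be a real, two-sided, c\`adl\`ag L\'evy process with $W(0)=0$ and L\'evy exponent
\[
f(\omega)=\log\E\{e^{j\omega W(1)}\}
=j\gamma\omega-\frac{\sigma^2\omega^2}{2}
+\int_{\R^\times}\big(e^{j\omega y}-1-j\omega y\One_{|y|\le1}\big)\,\nu(\mathrm{d}y).
\]
Here $j=\sqrt{-1}$, $\R^\times=\R\setminus\{0\}$, and $\int\min(1,y^2)\,\nu(\mathrm{d}y)<\infty$. The innovation is the distributional derivative $w=\Dop W$. It is \emph{sparse} if $\nu\ne0$. A Gaussian component is allowed, and no moment is assumed.

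A \emph{model} $(P,Q,f)$ is the equation
\begin{equation}
P(\Dop)s=Q(\Dop)w,\label{eq:sde}
\end{equation}
where $P$ and $Q\neq0$ are coprime complex polynomials, $P$ is monic of degree $N\ge1$, and $\deg Q<N$. The model is \emph{real} if $P$ and $Q$ have real coefficients. The roots $\alpha$ of $P$ are the poles, with multiplicities $m_\alpha$. Replacing $(Q,W)$ by $(cQ,W/c)$ with $c\in\R^\times$ does not change \eqref{eq:sde}. We call this a \emph{rescaling}.

The null space $\Nul$ of $P(\Dop)$ consists of the functions $\sum_\alpha p_\alpha(t)e^{\alpha t}$ with polynomials $p_\alpha$ of degree less than $m_\alpha$. It contains the \emph{response}
\[
\rho(t)=\sum_\alpha\operatorname*{Res}_{\zeta=\alpha}\frac{Q(\zeta)}{P(\zeta)}e^{\zeta t},\qquad t\in\R,
\]
for which $\deg p_\alpha=m_\alpha-1$ exactly, by coprimality. The causal part $\rho_+=\rho\One_{[0,\infty)}$ has Laplace transform $Q/P$, so $\rho$ determines $(P,Q)$. Both $\rho_+$ and $\rho_+-\rho$ are Green functions of \eqref{eq:sde}. The solutions are therefore the processes
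\begin{equation}
s(t)=p(t)+\int_0^t\rho(t-r)\dd W(r),\label{eq:solution}
\end{equation}
where $p$ is a random element of $\Nul$. The integral is over $(0,t]$ if $t\ge0$, and is minus the integral over $(t,0]$ otherwise. We allow $p$ to depend on $W$ in any way. This covers the stationary solutions, causal or not, and all the boundary conditions of \cite{PartII}. The samples are $s[k]=s(k)$, $k\in\Z$.

\subsection{L\'evy measures of random vectors}

We treat $\C^K$ as a real vector space with the duality $\re(\omega\cdot x)$, where $\omega\cdot x=\sum_k\omega_kx_k$. Any mass that an image measure places at the origin is discarded. We use three standard facts.

\begin{itemize}
\item[(F1)] An infinitely divisible law determines its L\'evy measure, and L\'evy measures add under independent sums \cite[Theorem~8.1]{Sato}. In particular, the L\'evy measure of a pair with independent entries is carried by $\{x_0=0\}\cup\{x_1=0\}$.

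\item[(F2)] If $g:\R\to\C^K$ is bounded, measurable, and compactly supported, then $Z=\int g\dd W$ is infinitely divisible, with
\[
\E\{e^{j\re(\omega\cdot Z)}\}=\exp\int_\R f\big(\re(\omega\cdot g(t))\big)\dd t .
\]
Its L\'evy measure is the image of $\nu(\mathrm{d}y)\dd t$ under $(y,t)\mapsto yg(t)$ \cite[Section~2]{RR}.

\item[(F3)] A weak limit of infinitely divisible laws is infinitely divisible. The L\'evy measures satisfy $\int F\dd\Pi_m\to\int F\dd\Pi$ for every bounded continuous $F$ that vanishes near the origin \cite[Theorem~8.7]{Sato}. Hence $\limsup\Pi_m(B)\le\Pi(B)$ for closed sets $B$, and $\liminf\Pi_m(B)\ge\Pi(B)$ for open sets $B$, provided that $B$ is bounded away from the origin.
\end{itemize}

\section{Minimal increment process}

\subsection{B-splines and minimal difference operators}

Let $\Sop$ be the unit advance, $\Sop\varphi=\varphi(\cdot+1)$, acting on functions or sequences. A finite impulse response (FIR) filter is a Laurent polynomial in $\Sop$.

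\begin{definition}
For each distinct value $\lambda$ among the $e^\alpha$, let $m(\lambda)=\max\{m_\alpha:e^\alpha=\lambda\}$. Set
\[
\chi(z)=\prod_\lambda(z-\lambda)^{m(\lambda)},\qquad d=\deg\chi,\qquad
\Delta=\Sop^{-d}\chi(\Sop),\qquad \beta=\Delta\rho_+ .
\]
We call $d$ the \emph{sampled order}. The model is \emph{non-resonant} if $d=N$, that is, if no two distinct poles differ by an element of $2\pi j\Z$.
\end{definition}

Non-resonance is the Kalman--Bertram criterion of sampled-data control (cf. \cite{SSQML}). It permits multiple poles and poles of arbitrarily high frequency. For a given system, it excludes only a discrete set of sampling steps. In the non-resonant case, $\Delta$ and $\beta$ are the localization operator and the generalized exponential B-spline of \cite{PartII,Splines}. Otherwise, $\Delta$ is a proper factor of that operator.

\begin{lemma}\label{lem:minimal}
The filter $\Delta$ annihilates $\Nul$. A polynomial $A$ satisfies $A(\Sop)\rho=0$ if and only if $\chi$ divides $A$. The function $\beta$ vanishes outside $[0,d)$, and its pieces $\beta(\tau+i)$, $0\le i<d$, are analytic and linearly independent on $0<\tau<1$.
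\end{lemma}

\begin{IEEEproof}
The operator $\Sop-\lambda$ maps $p(t)e^{\alpha t}$ to $(e^\alpha p(t+1)-\lambda p(t))e^{\alpha t}$. If $\lambda\ne e^\alpha$, it preserves the degree of $p$. If $\lambda=e^\alpha$, it annihilates constants and lowers every positive degree by exactly one. Terms with different $\alpha$ are linearly independent, which proves the first two assertions.

For $t<0$ we have $\beta(t)=0$, and for $t\ge d$ we have $\beta(t)=\Delta\rho(t)=0$. The pieces of $\beta$ are obtained from $\rho(\tau),\dots,\rho(\tau+d-1)$ by a triangular matrix with unit diagonal. A linear relation between the latter functions would extend to $\R$ by analyticity and give an annihilating polynomial of degree less than $d$.
\end{IEEEproof}

The next statement is the conversion of \cite{PartII,BL2009}, written for the minimal filter. We include its short proof for completeness.

\begin{proposition}[Minimal increments]\label{prop:increment}
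Every solution of \eqref{eq:sde} satisfies
\begin{equation}
u[k]:=\Delta s[k]=\int_\R\beta(k-r)\dd W(r).\label{eq:u}
\end{equation}
The sequence $u$ is stationary and $(d-1)$-dependent: $\{u[k]\}_{k\le0}$ is independent of $\{u[k]\}_{k\ge d}$.
\end{proposition}

\begin{IEEEproof}
Fix $t_0<k-d$. Since $\Nul$ is finite-dimensional and shift-invariant, \eqref{eq:solution} gives
\[
s(t)=p_0(t)+\int_{(t_0,\infty)}\rho_+(t-r)\dd W(r),\qquad t\ge t_0,
\]
with $p_0\in\Nul$. Applying $\Delta$ yields \eqref{eq:u}. Thus $u[k]$ is a fixed functional of the increments of $W$ over $(k-d,k]$.
\end{IEEEproof}

\subsection{Optimal decoupling of sparse processes}

We compare $u$ with everything that can be obtained from it by linear, shift-invariant filtering.

\begin{definition}
A sequence $v$ is a \emph{linear transform} of $u$ if there are finitely supported complex sequences $c_m$ such that $(c_m\ast u)[k]\to v[k]$ in probability for every $k$.
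\end{definition}

This includes non-causal and infinite filters, with no summability requirement. Suppose that $s$ is stationary and that no pole is purely imaginary. Then $\Delta$ has an exponentially decaying inverse. If $c_m$ is its truncation to $[-m,m]$, then $(c_m\ast u-s)[k]$ involves a bounded number of samples of $s$, with coefficients that tend to zero. In that case, $s$ and all its own linear transforms are linear transforms of $u$.

\begin{theorem}[Optimal decoupling]\label{th:optimal}
There is a constant $\theta>0$, depending only on $(P,Q)$, with the following properties. Let $w$ be sparse, let $v$ be a linear transform of $u$, and let $\Pi_k$ be the L\'evy measure of $(v[0],v[k])$.
\begin{enumerate}
\item For all $r>0$ and $0\le k<d$,
\begin{equation}
\Pi_k\{|x_0|\ge\theta r,\ |x_1|\ge\theta r\}\ \ge\ \frac1{2d}\,\Pi_k\{|x_0|>r\}.\label{eq:gap}
\end{equation}
\item Unless $v$ is almost surely a deterministic constant, $v[0]$ and $v[k]$ are dependent for every $1\le k<d$.
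\item If $v[0]$ and $v[k]$ are independent for every $k\ge d$, then $v=\kappa\,u[\cdot-n_0]+\kappa'$ for some $\kappa,\kappa'\in\C$ and $n_0\in\Z$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For $\xi\in\C^d$, put $\beta_\xi(\tau)=\sum_{i=0}^{d-1}\xi_i\beta(\tau+i)$ on $(0,1)$. We claim that there are $C,\varepsilon>0$ such that, for all $\xi$,
\begin{equation}
|\beta_\xi|\le C\|\xi\|_\infty,\qquad
\operatorname{Leb}\{\tau:|\beta_\xi(\tau)|<\varepsilon\|\xi\|_\infty\}\le\tfrac14 .\label{eq:local}
\end{equation}
The first bound is clear. If the second failed for every $\varepsilon$, there would be unit vectors $\xi^{(m)}\to\xi$ and numbers $\varepsilon_m\to0$ with $\operatorname{Leb}\{|\beta_{\xi^{(m)}}|<\varepsilon_m\}>1/4$. By uniform convergence, $\beta_\xi$ would vanish on a set of measure at least $1/4$. This contradicts Lemma~\ref{lem:minimal}. We set $\theta=\varepsilon/C$.

First let $v=c\ast u$ with $c$ finitely supported. By (F2), $\Pi_k$ is the image of $\nu(\mathrm{d}y)\dd t$ under $y(\varphi(t),\varphi(t+k))$, where $\varphi=\sum_nc[n]\beta(\cdot-n)$. On the interval $(n,n+1)$, we have $\varphi(n+\tau)=\beta_\xi(\tau)$ with $\xi_i=c[n-i]$. Write
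\[
c^\ast[n]=\max_{0\le i<d}|c[n-i]|,\qquad \bar\nu(r)=\nu\{|y|>r\},\qquad \bar\nu(r/0)=0 .
\]
The first bound in \eqref{eq:local} gives
\begin{equation}
\Pi_k\{|x_0|>r\}\le\sum_n\bar\nu\Big(\frac r{Cc^\ast[n]}\Big)
\le d\sum_n\bar\nu\Big(\frac r{C|c[n]|}\Big).\label{eq:upper}
\end{equation}
By the second, the inequalities $|\varphi(n+\tau)|\ge\varepsilon c^\ast[n]$ and $|\varphi(n+k+\tau)|\ge\varepsilon c^\ast[n+k]$ hold together on at least half of $(0,1)$. Hence, for every $k\ge0$,
\begin{equation}
\Pi_k\{|x_0|\ge r,\ |x_1|\ge r\}\ge\frac12\sum_n
\bar\nu\Big(\frac r{\varepsilon\min(c^\ast[n],c^\ast[n+k])}\Big).\label{eq:lower}
\end{equation}
If $k<d$, the minimum is at least $|c[n]|$. Replacing $r$ by $\theta r$ in \eqref{eq:lower} and comparing with \eqref{eq:upper} proves \eqref{eq:gap}. The set on the left of \eqref{eq:gap} is closed and the one on the right is open, so (F3) extends the inequality to every linear transform.

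Now let $v=\lim c_m\ast u$. For each $n$, the sequence $c_m[n]$ is bounded. Otherwise, \eqref{eq:lower} with $k=0$ and (F3) would give $\Pi_0\{|x_0|\ge r\}\ge\nu(\R^\times)/2$ for every $r$, whereas the left side tends to zero as $r\to\infty$. After passing to a subsequence, we may assume that $c_m[n]\to c[n]$ for every $n$.

Suppose that $c=0$. For each $R$, the kernel of $(c_m\ast u)[0]$ tends to zero uniformly on $[-R,R]$, so the integral over that interval tends to zero in probability. Therefore $v[0]$ is independent of the increments of $W$ on $[-R,R]$. As $R$ is arbitrary, $v[0]$ is independent of $W$. It is also a function of $W$, and is thus constant. By stationarity, $v$ is constant.

Suppose next that $c[n]c[n']\ne0$ for some $n\le n'$, and let $k=n'-n+i$ with $0\le i<d$. Then $c_m^\ast[n]\ge|c_m[n]|$ and $c_m^\ast[n+k]\ge|c_m[n']|$. For small $r$, the $n$th term of \eqref{eq:lower} stays bounded away from zero as $m\to\infty$. By (F3) and (F1), $v[0]$ and $v[k]$ are dependent.

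Taking $n=n'$ proves the second assertion. If $n<n'$, the choice $i=d-1$ gives dependence at a lag $k\ge d$. Under the hypothesis of the third assertion, $c$ therefore vanishes outside a single index $n_0$. The case $c=0$, applied to $v-c[n_0]u[\cdot-n_0]$, completes the proof.
\end{IEEEproof}

Thus $d-1$ is the shortest possible range of dependence, and only the minimal increments attain it. Inequality \eqref{eq:gap} compares two rates of jumps of $W$. The rate of those that affect both $v[0]$ and $v[k]$ by at least $\theta r$ is a fixed fraction or more of the rate of those that affect $v[0]$ by more than $r$. No choice of filter can make this fraction small.

\subsection{Discrete innovation models}

An ARMA input need not be recoverable from the samples by filtering. The moving-average part may be non-invertible, or there may be several inputs. The next result covers these cases too. Its proof uses the finite-difference method associated with the Darmois--Skitovich theorem \cite{KLR}.

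\begin{theorem}[Independent inputs]\label{th:arma}
Let $w$ be sparse and let $s$ solve \eqref{eq:sde}. Then $d=1$ if and only if there are FIR filters $A\ne0$ and $B_1,\dots,B_I$, and mutually independent complex random variables $e_i[k]$, such that
\begin{equation}
As=B_1e_1+\dots+B_Ie_I\quad\text{in law}.\label{eq:arma}
\end{equation}
\end{theorem}

\begin{IEEEproof}
If $d=1$, then $\Delta s$ is i.i.d. by Proposition~\ref{prop:increment}.

Conversely, assume \eqref{eq:arma}. After a shift and a normalization, $A=1+A_1\Sop^{-1}+\cdots$. Put $v=Au$, and let $\Pi$ be the L\'evy measure of $(v[0],v[1])$. Applying $\Delta$ to \eqref{eq:arma} shows that this pair has the law of a finite sum $\sum_{l=1}^LZ_lq_l$, with $L\ge1$, independent variables $Z_l$, and fixed vectors $q_l\in\C^2$.

The characteristic function of the pair has no zero, so neither do those of the summands. Taking continuous logarithms, we write its L\'evy--Khinchine exponent as $\psi=\sum_l\psi_l$. Choose $h_l\in\C^2\setminus\{0\}$ with $h_l\cdot q_l=0$. Then $\psi_l$ is invariant under translation by $zh_l$ for all $z\in\C$. Define
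\[
\nabla_h\psi(\omega)=\psi(\omega)-\tfrac12\big(\psi(\omega+h)+\psi(\omega-h)\big).
\]
The operator $\prod_l\nabla_{zh_l}^2$ annihilates $\psi$ and all polynomials of degree at most two. Applying it to the L\'evy--Khinchine formula at $\omega=0$ gives
\[
\int\prod_{l=1}^L\big(1-\cos\re(z\,h_l\cdot x)\big)^2\,\Pi(\mathrm{d}x)=0,\qquad z\in\C .
\]
If $h_l\cdot x\ne0$ for all $l$, the integrand is positive for almost every $z$. By Tonelli's theorem, $\Pi$ is carried by the complex lines $\{h_l\cdot x=0\}$.

The kernel of $v$ is $A\Delta\rho_+$. By (F2), $\Pi$ dominates the image of $\nu(\mathrm{d}y)\dd\tau$, $0<\tau<1$, under
\[
y\big(\rho(\tau),\ \rho(\tau+1)+\kappa\rho(\tau)\big)
\]
for some constant $\kappa$. If $d\ge2$, these two analytic functions are linearly independent by Lemma~\ref{lem:minimal}. The vector then avoids all $L$ lines for almost every $\tau$, which contradicts $\nu\ne0$.
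\end{IEEEproof}

\section{From the samples back to the continuous-time model}

All models in this section are non-resonant. We first extract from the samples a measure that does not depend on the boundary conditions. We then show that this measure determines the model.

\subsection{The signature of a model}

\begin{definition}
The \emph{signature} $\mu$ of a model is the image of $\nu(\mathrm{d}y)\dd\tau$, on $\R^\times\times(0,1)$, under the sequence-valued map
\[
(y,\tau)\mapsto\big(y\,\rho(\tau+k)\big)_{k\ge0}.
\]
\end{definition}

The signature records the sampled response to a jump at an unknown position within a sampling interval. It is invariant under rescaling.

To handle single processes and sums together, we define a \emph{mixture} to be $s=s_0+s_1+\dots+s_I$. Here $s_1,\dots,s_I$ solve models with independent innovations, and $s_0$ is any Gaussian sequence, possibly zero, that is independent of these innovations. A tilde marks the objects that belong to a second model or mixture.

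\begin{lemma}\label{lem:extract}
Let $s$ and $\tilde s$ be mixtures, and let $n$ be the sum of the orders of all their components. If they have the same joint law on $2n$ consecutive integers, then $\sum_i\mu_i=\sum_i\tilde\mu_i$.
\end{lemma}

\begin{IEEEproof}
Let $H=\sum_{l=0}^nH_l\Sop^{-l}$ be the product of all the $\Delta_i$ and $\tilde\Delta_i$, so that $H_0=1$ and $H_n\ne0$. Proposition~\ref{prop:increment} gives
\[
Hs[k]=Hs_0[k]+\sum_{i=1}^I\int g_i(k-t)\dd W_i(t),\qquad g_i=H\rho_{i,+},
\]
where $g_i$ vanishes outside $[0,n)$. The $2n$ samples determine $n$ consecutive values of $Hs$. The L\'evy measure of these values does not involve $s_0$ or the position of the window. It is the sum of the images of $\nu_i(\mathrm{d}y)\dd t$ under $x=(yg_i(k-t))_{k=1}^n$.

Restrict this measure to $\{x_1\ne0,\ x_n\ne0\}$. The support of $g_i$ forces $t=1-\tau$ with $0\le\tau<1$. Conversely, for such $t$, the identity $H\rho_i=0$ gives
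\[
x_1=y\rho_i(\tau),\qquad x_n=-yH_n\rho_i(\tau-1).
\]
Both are non-zero for almost every $\tau$. The restriction is therefore the sum of the images of $\nu_i(\mathrm{d}y)\dd\tau$ under $y(g_i(\tau),\dots,g_i(\tau+n-1))$.

Extend each such vector by zeros and apply the causal inverse of $H$. This fixed linear map yields $(y\rho_i(\tau+k))_{k\ge0}$, so it sends the restricted measure to $\sum_i\mu_i$. The same operations applied to $\tilde s$ yield $\sum_i\tilde\mu_i$, and (F1) concludes the proof.
\end{IEEEproof}

\subsection{Reduction to the endpoints of the sampling interval}
\label{sec:endpoints}

Let $V_\chi$ be the $N$-dimensional space of sequences $(x_k)_{k\ge0}$ with $\chi(\Sop)x=0$. Because distinct poles have distinct exponentials, the sequences $k^me^{\alpha k}$, $0\le m<m_\alpha$, form a basis of $V_\chi$. Sampling is thus a bijection from $\Nul$ onto $V_\chi$. It carries $\Dop$ to an operator $a$ on $V_\chi$ with
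\[
e^a=\Sop .
\]
The aliasing problem is to determine which logarithm of $\Sop$ this is.

By Lemma~\ref{lem:minimal}, the sequence $(\rho(k))_{k\ge0}$ has minimal annihilating polynomial $\chi$; that is, it is a cyclic vector for $\Sop$. Every operator on $V_\chi$ that commutes with $\Sop$ is consequently a polynomial in $\Sop$. In particular, $a$ belongs to the commutative algebra $\Alg=\C[\Sop]$, which depends only on $\chi$. We regard $\Alg$ as a real algebra, identify $\R$ with the real multiples of its identity, and let $G$ be its open group of invertible elements.

Fix one cyclic vector $x^\circ$ for each $\chi$. The map $g\mapsto gx^\circ$ identifies $\Alg$ with $V_\chi$, and $G$ with the sequences whose minimal polynomial is exactly $\chi$. Let $b\in G$ correspond to $(\rho(k))_{k\ge0}$. The signature then becomes the Radon measure on $G$ given by
\begin{equation}
\int F\dd\mu=\int_0^1\!\!\int_{\R^\times}F(ye^{\tau a}b)\,\nu(\mathrm{d}y)\dd\tau .\label{eq:signature}
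\end{equation}
We record three consequences.
\begin{itemize}
\item Signatures with different $\chi$ are carried by disjoint Borel sets of sequences.
\item The value $\rho(t)$ is the zeroth entry of $e^{ta}bx^\circ$. Hence $(\chi,a,b)$ determines $(P,Q)$, and a rescaling multiplies $b$ by a real number.
\item The response has period $T$ if and only if $e^{Ta}=1$.
\end{itemize}

We call the sets $\R^\times b$ \emph{lines}. They are closed in $G$, and distinct lines are disjoint. If a finite sum of distributions supported on distinct lines is zero, then each term is zero. For $F\in C_c^\infty(G)$ and $a\in\Alg$, define
\[
\Xop_aF(x)=\frac{\mathrm{d}}{\mathrm{d}t}F(e^{ta}x)\Big|_{t=0}.
\]
These operators commute with each other and with the translations $F\mapsto F(g\,\cdot)$, $g\in G$. Given a list $a_1,\dots,a_J$, we write $\Yop_l=\prod_{m\ne l}\Xop_{a_m}$.

\begin{lemma}[Endpoint identity]\label{lem:endpoint}
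Let $a_1,\dots,a_J\in\Alg$ satisfy $e^{a_l}=\Sop$. Consider finitely many signatures $\mu_i$ with parameters $(a_{l(i)},b_i,\nu_i)$, and suppose that $\sum_i\epsilon_i\mu_i=0$ with $\epsilon_i=\pm1$. Then the distribution
\[
\Lambda(F)=\sum_i\epsilon_i\int\big(\Yop_{l(i)}F\big)(yb_i)\,\nu_i(\mathrm{d}y)
\]
satisfies $\Lambda(F(\Sop\,\cdot))=\Lambda(F)$. If $\Sop$ has infinite order in $G$, then $\Lambda=0$.
\end{lemma}

\begin{IEEEproof}
Test the relation against $\Xop_{a_1}\cdots\Xop_{a_J}F$, which equals $\Xop_{a_{l(i)}}\Yop_{l(i)}F$ for every $i$. Each integrand in \eqref{eq:signature} is then a derivative in $\tau$, so
\[
0=\sum_i\epsilon_i\int\Big[\big(\Yop_{l(i)}F\big)(y\Sop b_i)-\big(\Yop_{l(i)}F\big)(yb_i)\Big]\nu_i(\mathrm{d}y).
\]
This is the first assertion. In particular, the support of $\Lambda$ is invariant under $\Sop$. It is also contained in finitely many lines.

If no non-zero power of $\Sop$ lies in $\R^\times$, every orbit of $\Sop$ meets infinitely many lines, and the support is empty. Otherwise, since $\Sop$ has infinite order, there is $q\in\Z$ with $\Sop^q=r\in(0,1)$. Then, for every $m\ge1$,
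\[
\Lambda(F)=\sum_i\epsilon_i\int\big(\Yop_{l(i)}F\big)(r^myb_i)\,\nu_i(\mathrm{d}y).
\]
The integrands are uniformly bounded. They vanish unless $|y|\ge\delta r^{-m}$, where $\delta>0$ does not depend on $m$. The tails of a L\'evy measure tend to zero, so letting $m\to\infty$ gives $\Lambda(F)=0$.
\end{IEEEproof}

The next lemma, proved in the appendix, turns the vanishing of such a distribution into an algebraic relation.

\begin{lemma}\label{lem:line}
Let $b\in G$ and $a_1,\dots,a_J\in\Alg$. Let $\eta_1,\dots,\eta_J$ be differences of L\'evy measures, viewed as signed Radon measures on $\R^\times$. Suppose that $\sum_l\int(\Yop_lF)(yb)\,\eta_l(\mathrm{d}y)=0$ for all $F\in C_c^\infty(G)$. Then, for every real-linear form $\ell:\Alg\to\R$,
\begin{equation}
\sum_{l=1}^J\Big(\prod_{m\ne l}\ell(a_m)\Big)\eta_l=0 .\label{eq:algebraic}
\end{equation}
\end{lemma}

\subsection{Alias-free sampling}

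We call a model \emph{exceptional} if $\rho$ is non-constant and $\rho(t+2)=\rho(t)$. Such a model has only simple poles, all in $\pi j\Z$, and at least one of them is non-zero. By non-resonance, its order is at most two, and it cannot have both $\pi jm$ and $-\pi jm$ as poles when $m\ne0$. In particular, \emph{no real non-resonant model is exceptional}.

\begin{theorem}[Converse of the B-spline conversion]\label{th:alias}
Let $(P,Q,f)$ and $(\tilde P,\tilde Q,\tilde f)$ be non-resonant models of orders $N$ and $\tilde N$, the first being sparse and not exceptional. Suppose that they have solutions $s$ and $\tilde s$ with the same joint law on $2(N+\tilde N)$ consecutive integers. Then, after a rescaling,
\begin{equation}
\tilde P=P,\qquad\tilde Q=Q,\qquad\tilde\nu=\nu,\qquad\tilde\sigma^2=\sigma^2,\qquad
(\tilde\gamma-\gamma)\int_\R\beta(t)\dd t=0 .\label{eq:conclusion}
\end{equation}
If the first model is real, the forcing terms $Q(\Dop)w$ and $\tilde Q(\Dop)\tilde w$ have the same law.

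Conversely, for every exceptional non-resonant model, there is a non-resonant model with $\tilde P\ne P$ such that the two solutions with $p=0$ have the same law on the non-negative integers.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:extract} gives $\mu=\tilde\mu$. This measure is non-zero, so $\tilde\nu\ne0$ and $\tilde\chi=\chi$. We first show that $(\tilde a,\tilde b,\tilde\nu)=(a,b,\nu)$ after a rescaling.

If $\rho$ is constant, then $\Alg=\C$, $a=0$, and $\tilde a\in2\pi j\Z$. The measure $\mu$ is carried by one line, while $\tilde\mu$ gives no mass to any line unless $\tilde a=0$. Hence $\tilde a=0$ and $\tilde b\in\R^\times b$. Rescaling to $\tilde b=b$ gives $\tilde\nu=\nu$.

Assume now that $\rho$ is not constant. Since the model is not exceptional, $\Sop^2\ne1$. In particular, $a$ and $\tilde a$ are non-zero. Lemma~\ref{lem:endpoint}, with the list $(a,\tilde a)$, shows that
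\[
\Lambda(F)=\int(\Xop_{\tilde a}F)(yb)\,\nu(\mathrm{d}y)-\int(\Xop_aF)(y\tilde b)\,\tilde\nu(\mathrm{d}y)
\]
is invariant under $\Sop$. If $\Sop\in\R^\times$, it has infinite order and $\Lambda=0$. If $\Sop\notin\R^\times$, it maps every line to a different line.

For a bounded interval $U$, let $\mu_U$ be the measure \eqref{eq:signature} with $\tau$ ranging over $U$. By positivity, two nested open intervals give the same measure only if they coincide.

\emph{Case 1: $b$ and $\tilde b$ lie on the same line.} Rescale so that $\tilde b=b$. The support of $\Lambda$ lies in one line, so $\Lambda=0$ whether or not $\Sop$ is real. By Lemma~\ref{lem:line},
\[
\ell(\tilde a)\nu=\ell(a)\tilde\nu\quad\text{for all }\ell .
\]
Evaluate this on a set $\{|y|>r\}$ to which both measures give positive mass. It follows that $\tilde a=ca$ for some $c>0$, and then that $\tilde\nu=c\nu$. A change of variable in \eqref{eq:signature} gives $\tilde\mu=\mu_{(0,c)}$. Since $\tilde\mu=\mu_{(0,1)}$, we obtain $c=1$, as required.

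\emph{Case 2: $b$ and $\tilde b$ lie on different lines.} Neither term of $\Lambda$ is zero, by Lemma~\ref{lem:line} with one of the two measures set to zero. Hence $\Sop\notin\R^\times$, and $\Sop$ exchanges the two lines. Rescale so that $\tilde b=\Sop b$. The part of $\Lambda(F(\Sop\,\cdot))-\Lambda(F)=0$ that is supported on $\R^\times\tilde b$ reads
\[
\int(\Xop_{\tilde a}F)(y\tilde b)\,\nu(\mathrm{d}y)+\int(\Xop_aF)(y\tilde b)\,\tilde\nu(\mathrm{d}y)=0 .
\]
Lemma~\ref{lem:line} now gives $\tilde a=-ca$ and $\tilde\nu=c\nu$ for some $c>0$. As $e^{\tau\tilde a}\tilde b=e^{(1-c\tau)a}b$, we have $\tilde\mu=\mu_{(1-c,1)}$, so again $c=1$. But then $\Sop=e^{\tilde a}=e^{-a}=\Sop^{-1}$, a contradiction. This case does not occur.

We have proved the first three identities in \eqref{eq:conclusion}. In particular, $\tilde\Delta=\Delta$ and $\tilde\beta=\beta$. One increment involves only $N+1$ samples, so $u[0]$ and $\tilde u[0]$ have the same law. By (F2),
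\[
j(\tilde\gamma-\gamma)\int\re(\omega\beta(t))\dd t
-\frac{\tilde\sigma^2-\sigma^2}{2}\int\big(\re(\omega\beta(t))\big)^2\dd t=0,\qquad\omega\in\C .
\]
The real and imaginary parts give the last two identities. Evaluating the Laplace transform of $\beta$ at zero, we find
\[
\int_\R\beta(t)\dd t=Q(0)\prod_\alpha\Big(\int_0^1e^{\alpha t}\dd t\Big)^{m_\alpha}.
\]
A real non-resonant model has no pole in $2\pi j\Z\setminus\{0\}$, so for it the product over $\alpha$ is non-zero. Then either $\tilde\gamma=\gamma$, or $Q(0)=0$ and $Q(\Dop)$ removes the drift. In both cases the forcing terms have the same law.

For the converse, let $\rho$ be exceptional, and take $\tilde\rho(t)=\rho(1-t)$ and $\tilde f=f$. This negates the poles, so the new model is non-resonant and $\tilde P\ne P$. When $p=0$, the characteristic exponent of $(s[1],\dots,s[K])$ is
\begin{equation}
\sum_{m=1}^K\int_0^1f\Big(\re\sum_{k=m}^K\omega_k\rho(k-m+\tau)\Big)\dd\tau .\label{eq:cells}
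\end{equation}
Periodicity gives $\tilde\rho(i+\tau)=\rho(i+1-\tau)$ for every integer $i$. The substitution $\tau\mapsto1-\tau$ shows that \eqref{eq:cells} is the same for both models.
\end{IEEEproof}

Part of the window in Theorem~\ref{th:alias} serves only to remove the unknown boundary terms. It can be shortened for \emph{causal stationary} solutions $s(t)=\int_{-\infty}^t\rho(t-r)\dd W(r)$. These exist when all poles have negative real part and $\E\{\log^+|W(1)|\}<\infty$ \cite{BL2009}.

\begin{corollary}[Short windows]\label{cor:short}
If $s$ and $\tilde s$ are both causal stationary solutions, then the direct part of Theorem~\ref{th:alias} holds with $N+1$ consecutive samples, whatever the value of $\tilde N$.
\end{corollary}

\begin{IEEEproof}
By truncation and (F3), the L\'evy measure of $(s[0],\dots,s[N])$ is still given by (F2). Its restriction to $\{x_0\ne0\}$ is the image of $\nu(\mathrm{d}y)\dd t$, $t>0$, under $y(\rho(t),\dots,\rho(t+N))$. This measure is non-zero, so $\tilde\nu\ne0$. By Lemma~\ref{lem:minimal}, a linear form $\sum_{k=0}^NA_kx_k$ vanishes almost everywhere for it exactly when $\chi$ divides $\sum_kA_kz^k$. Thus $\chi$ and $\tilde\chi$ have the same multiples of degree at most $N$, which forces $\tilde\chi=\chi$.

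The restriction to $\{x_0=0,\ x_1\ne0\}$ is the image of $\nu(\mathrm{d}y)\dd\tau$, $0<\tau<1$, under $y(0,\rho(\tau),\dots,\rho(\tau+N-1))$. Extending the last $N$ entries by the recurrence $\chi(\Sop)x=0$ gives $\mu=\tilde\mu$. The rest of the proof of Theorem~\ref{th:alias} uses only $N+1$ samples.
\end{IEEEproof}

Two different models can also be told apart from a single realization, whatever the boundary conditions.

\begin{corollary}[Single realizations]
Consider two non-resonant models, the first sparse and not exceptional. If \eqref{eq:conclusion} fails for every rescaling, then the laws of $(s[k])_{k\ge0}$ and $(\tilde s[k])_{k\ge0}$ are mutually singular for all solutions $s$ and $\tilde s$.
\end{corollary}

\begin{IEEEproof}
If the two laws are not singular, neither are their images under $\Delta\tilde\Delta$. These images are stationary and finitely dependent, hence ergodic. Two ergodic laws are equal or singular, so they are equal. This equality is all that the proof of Lemma~\ref{lem:extract} uses, and the first three identities in \eqref{eq:conclusion} follow. The same argument with the filter $\Delta=\tilde\Delta$ gives the last two.
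\end{IEEEproof}

\subsection{Mixed processes}

Sums of independent sparse processes are proposed in \cite[Section~VI-C]{PartII} as a richer class of signal models. We now show that their constituents are identifiable from one sampled channel. A mixture is \emph{reduced} if its components $s_1,\dots,s_I$ are sparse and no two of their responses are real multiples of each other. Any mixture can be put in this form by merging proportional components and, when their boundary terms are deterministic, moving Gaussian components into $s_0$.

\begin{theorem}[Unique decomposition]\label{th:mixed}
Let $s$ and $\tilde s$ be reduced mixtures of non-resonant models, none of which has a non-constant periodic response. Let $n$ be the sum of the orders of all their components. If $s$ and $\tilde s$ have the same joint law on $2n$ consecutive integers, then $\tilde I=I$ and, after a permutation and rescalings,
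\[
(\tilde P_i,\tilde Q_i,\tilde\nu_i)=(P_i,Q_i,\nu_i),\qquad i=1,\dots,I .
\]
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:extract} gives $\sum_i\mu_i=\sum_i\tilde\mu_i$. By Section~\ref{sec:endpoints}, this identity holds separately for each $\chi$. Fix one, and let $a_1,\dots,a_J$ be the distinct logarithms of $\Sop$ that occur in either mixture. Rescale the components so that those on the same line have the same $b$.

Each mixture now has at most one component with given parameters $(a_l,b)$. Let $\eta_{l,b}$ be its L\'evy measure in $s$ minus its L\'evy measure in $\tilde s$, an absent component counting as zero. We must show that every $\eta_{l,b}$ vanishes.

If $\chi(z)=z-1$, all responses have period one and are therefore constant. Each signature is then a copy of its L\'evy measure on its own line, and the claim follows.

Otherwise no response is constant, so none is periodic. Thus $e^{Ta_l}\ne1$ for all $T\ne0$. In particular, $a_l\ne0$ and $\Sop$ has infinite order. Moreover, no two of the $a_l$ are real multiples of each other, because $a_m=ca_l$ implies $e^{(c-1)a_l}=1$.

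Lemma~\ref{lem:endpoint} gives $\Lambda=0$. Separating the lines and applying Lemma~\ref{lem:line}, we obtain \eqref{eq:algebraic} for the measures $\eta_{1,b},\dots,\eta_{J,b}$, for each $b$. Fix $l$. A real vector space is not a finite union of proper subspaces, so there is a form $\ell$ with $\ell(a_l)=0$ and $\ell(a_m)\ne0$ for all $m\ne l$. Only the $l$th term of \eqref{eq:algebraic} survives, and hence $\eta_{l,b}=0$.
\end{IEEEproof}

The hypothesis on periodicity holds automatically for stable systems and for the operators $\Dop^N$. The components may share their poles, be aliases of one another, or have identical spectra.

\section{Illustrative examples}

\subsection{Bandpass processes}\label{sec:exalias}

For $m=0,1,2,\dots$, let $\omega_m=\pi/2+2\pi m$ and
\[
P(\zeta)=(\zeta+1)^2+\omega_m^2,\qquad Q(\zeta)=\sqrt2\,\Big(\zeta\pm\sqrt{1+\omega_m^2}\Big).
\]
These models are real, stable, and non-resonant. With a centered innovation of unit variance, the power spectrum is
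\[
\frac{|Q(j\omega)|^2}{|P(j\omega)|^2}=\frac1{1+(\omega-\omega_m)^2}+\frac1{1+(\omega+\omega_m)^2},
\]
and the covariance is $e^{-|t|}\cos(\omega_mt)$. Its integer samples depend neither on $m$ nor on the sign in $Q$. With Gaussian noise, all these models have the same sampled law, and a minimum-phase convention still leaves infinitely many of them. With any sparse noise, Corollary~\ref{cor:short} shows that the law of three consecutive samples determines $m$, the sign, and the noise.

\subsection{Resonant processes}

Take $P(\zeta)=(\zeta+1)^2+\pi^2$ and $Q=\pi$, so that $\rho(t)=e^{-t}\sin\pi t$. Here $N=2$ but $d=1$, and $u[k]=s[k]+e^{-1}s[k-1]$ is i.i.d. for every innovation. The increment process of \cite{PartII} is $u[k]+e^{-1}u[k-1]$, whose whitened version is a multiple of $u$. The condition $N=1$ in \cite[Property~5]{PartII} must therefore be replaced by $d=1$.

Resonance must also be excluded for the competing model in Theorem~\ref{th:alias}. Let $\rho(t)=e^{-t}-e^{-2t}$, which is non-resonant, and take the Cauchy exponent $f(\omega)=-|\omega|$. Put
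\[
h(t)=e^{-t}\big(1+\tfrac1{10}\sin2\pi t\big),\qquad T=-\log h,\qquad
\tilde\rho=T'\cdot(\rho\circ T)=-h'(1-h).
\]
The function $\tilde\rho$ is an exponential polynomial. It is the response of a real, stable, resonant model. The map $T$ is increasing, with $T(0)=0$ and $T(t+1)=T(t)+1$. A change of variable gives, for finitely many real $\omega_k$,
\[
\int_\R\Big|\sum_k\omega_k\tilde\rho_+(k+t)\Big|\dd t=\int_\R\Big|\sum_k\omega_k\rho_+(k+t)\Big|\dd t .
\]
The two stationary solutions thus have the same sampled law.

\subsection{Periodic mixtures}

Let $\rho(t)=\cos(2\pi t/3)$, and let $f$ be any sparse exponent. The model with response $\rho(4t)$ and exponent $4f$ is non-resonant, and $\rho(4(i+\tau))=\rho(i+4\tau)$ for every integer $i$. In \eqref{eq:cells}, substitute $\tau'=4\tau$ and split $(0,4)$ into unit intervals. The result is the exponent of the reduced mixture with responses $\rho$, $\rho(\cdot+1)$, $\rho(\cdot+2)$ and exponents $2f$, $f$, $f$. Theorem~\ref{th:mixed} therefore fails if its hypothesis on periodicity is dropped, even though Theorem~\ref{th:alias} identifies each of these models on its own.

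\section{Conclusion}

For non-Gaussian innovations, the B-spline conversion of \cite{PartII} has two properties that it lacks in the Gaussian case. In its minimal form, it is the unique best linear decoupling of the samples. Within the class of real non-resonant models, it can also be reversed, since the discrete law determines the differential equation. Both properties come from the L\'evy measure of the samples, which retains the positions of jumps between sampling instants.

Our results concern scalar equations and exact laws. They give no convergence rate for estimation from finite data. Such rates, and the extension to vector-valued innovations, remain to be investigated.

\section*{Appendix: Proof of Lemma \ref{lem:line}}

The left side of \eqref{eq:algebraic} is a homogeneous polynomial in $\ell$. By homogeneity and continuity, it suffices to treat forms with $\ell(1)=1$. Then $\Alg=\R\oplus\ker\ell$.

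We first construct coordinates around the half-line $\{e^tb:t\in\R\}$. Since $\Alg$ is commutative, the derivative of the exponential at $x$ is multiplication by $e^x$, which is invertible. Let $O$ be a neighborhood of zero in $\Alg$ on which the exponential is injective. Choose an open ball $U$ around zero in $\ker\ell$ so small that, for all $z,z'\in U$,
\[
z-z'\in O,\qquad\ell(e^{z-z'})>0,\qquad\log\ell(e^{z-z'})\in O .
\]
Suppose that $e^{t+z}=ye^{z'}$ with $t,y\in\R$ and $z,z'\in U$. Then $e^{z-z'}=ye^{-t}$ is real, so it equals $\ell(e^{z-z'})$ and is positive. Writing $y=e^{t'}$, we have $t'-t\in O$. Injectivity gives $z-z'=t'-t\in\R\cap\ker\ell=\{0\}$.

It follows that $\Phi(t,z)=e^{t+z}b$ is a diffeomorphism from $\R\times U$ onto an open subset of $G$. This subset meets the line $\R^\times b$ exactly in $\Phi(\R\times\{0\})$. In these coordinates, $\Xop_a$ is the sum of $\ell(a)\partial_t$ and the derivative in $z$ along the constant vector $a-\ell(a)$.

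Take $g\in C_c^\infty(\R)$, and take $\psi\in C_c^\infty(U)$ equal to one near zero. Define $F(\Phi(t,z))=g(t)\psi(z)$, and set $F=0$ elsewhere. Then $\Yop_lF$ vanishes at $yb$ for $y<0$, and
\[
(\Yop_lF)(e^tb)=\Big(\prod_{m\ne l}\ell(a_m)\Big)g^{(J-1)}(t).
\]
If $\eta$ denotes the left side of \eqref{eq:algebraic}, the hypothesis becomes
\[
\int_0^\infty g^{(J-1)}(\log y)\,\eta(\mathrm{d}y)=0\qquad\text{for all }g\in C_c^\infty(\R).
\]
In the variable $t=\log y$, the restriction of $\eta$ to $(0,\infty)$ therefore has a vanishing distributional derivative of order $J-1$. It is zero if $J=1$, and has a polynomial density otherwise. Its total variation on $\{t>0\}$ is finite, because L\'evy measures are finite on $\{y>1\}$. Hence the polynomial is zero.

Replacing $b$ by $-b$ and $y$ by $-y$ shows that $\eta$ also vanishes on $(-\infty,0)$. This proves \eqref{eq:algebraic}.\hfill$\blacksquare$

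\end{document}
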